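\documentclass[a4paper, 12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb, amsmath}
\usepackage[DIV=10]{typearea}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title[Gauge-invariant isomorphisms without the diagonal]{Gauge-invariant isomorphisms of graph $C^*$-algebras without the diagonal hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlsen and Rout proved that two weighted graphs have isomorphic groupoids with cocycle exactly when there is a diagonal-preserving isomorphism of their $C^*$-algebras that intertwines the generalised gauge actions. We show that the condition on the diagonal can be deleted whenever every strongly connected component containing a cycle has infinitely many edges and the weights of the cycles at each of its vertices form a group. The algebras need not be simple or unital, and the graphs need not be row-finite. It follows that there is a diagonal-preserving isomorphism between $\Oo_\infty$ and $\Oo_{\infty,-}$, which answers a question of Eilers and Ruiz and disproves one of their conjectures on graph moves. Neither of our two hypotheses can be omitted.
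\end{abstract}

\maketitle

\section{Introduction}

An isomorphism of graph $C^*$-algebras that respects the diagonals usually carries more information than an arbitrary one. R{\o}rdam proved in \cite{Ror} that $\Oo_2$ is isomorphic to its Cuntz splice $\Oo_{2,-}$. Matsumoto and Matui showed in \cite{MM} that no such isomorphism preserves the diagonal, because the diagonal remembers the groupoid, and the groupoid of a finite strongly connected graph remembers $\det(1-A)$, where $A$ is the adjacency matrix.

Building on \cite{BCW}, Carlsen and Rout gave a weighted reconstruction theorem for all countable graphs. By \cite[Theorem 3.1]{CR}, the groupoids of two weighted graphs are isomorphic by a cocycle-preserving map if and only if there is a diagonal-preserving isomorphism of the $C^*$-algebras that intertwines the generalised gauge actions. This has since been extended to large classes of \'etale groupoids and coactions \cite{CRST} and to local homeomorphisms \cite{ABCE}. In these extensions, preservation of the diagonal remains a hypothesis.

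Without weights, that hypothesis is known to be unnecessary in some special cases. For AF groupoids this goes back to Krieger \cite{Kri}, and amplified graphs are treated in \cite{BCW}. The closest result to ours is due to S{\o}rensen \cite{Sor}: graphs with an infinite emitter whose $C^*$-algebras are unital, simple and stably isomorphic are related by finitely many moves, and so, by \cite{CRS}, there is a diagonal-preserving \emph{stable} isomorphism. Before stabilisation the problem was open even for $\Oo_\infty$. Eilers and Ruiz ask in \cite{ER2} whether $\Oo_\infty$ and $\Oo_{\infty,-}$ are isomorphic by a diagonal-preserving isomorphism, and they show in \cite{ER1} that their unital flow moves cannot produce one.

Our main result, Theorem~\ref{thm:main}, removes the diagonal from the theorem of Carlsen and Rout for the weighted graphs that we call \emph{admissible}. These are the graphs in which every strongly connected component containing a cycle has infinitely many edges, and the weights of the cycles at any vertex of such a component form a group. There is no restriction on the number of vertices, on sinks and infinite emitters, or on the ideal lattice. Theorem~\ref{thm:stable} is the corresponding result for stabilisations.

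As consequences, we classify the groupoids of all strongly connected graphs other than single cycles (Corollary~\ref{cor:sc}), answer the question of Eilers and Ruiz affirmatively (Corollary~\ref{cor:ER}), and find many generalised gauge actions on $\Oo_\infty$ that are conjugate by diagonal-preserving automorphisms (Corollary~\ref{cor:Oinf}).

The example of $\Oo_2$ shows that finite components must be excluded. One might hope that the condition on the weights is superfluous, since it rules out the usual gauge action on every graph with a cycle. Theorem~\ref{thm:counter} shows that it cannot be dropped, even for the usual gauge action on infinite, row-finite, strongly connected graphs. We do not determine exactly when the diagonal can be dispensed with for graphs that are not admissible.

The idea of realising row operations by graph moves comes from the work of Franks \cite{Fra} and Boyle \cite{Boy} on flow equivalence, and our back-and-forth argument is modelled on that of Elliott \cite{Ell}. The new point is that the moves can be made while a prescribed finite part of the graph stays fixed. An infinite sequence of moves then converges to an isomorphism of groupoids, and the determinant obstruction is pushed off to infinity.

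\section{Definitions and notation}

\subsection{Weighted graphs}

We use the conventions of \cite{CR}. Graphs $E=(E^0,E^1,r,s)$ are countable, and a path $\mu_1\dots\mu_n$ satisfies $r(\mu_i)=s(\mu_{i+1})$. A \emph{cycle} is a closed path of positive length; it may repeat vertices. The groupoid $\G_E$ consists of the triples $(\mu x,|\mu|-|\nu|,\nu x)$, where $x$ is a boundary path. Fixing $\mu$ and $\nu$ gives the compact open bisection $Z(\mu,\nu)$, and we write $Z(\mu)=Z(\mu,\mu)$. For $P\subseteq E^0$, we let $\G_E|_P$ be the restriction of $\G_E$ to $\bigcup_{v\in P}Z(v)$. The algebra $C^*(E)$ has generators $p_v$ and $s_e$, gauge action $\lambda^E$, and diagonal $\D(E)=\overline{\operatorname{span}}\{s_\mu s_\mu^*\}$.

A \emph{weighted graph} is a graph $E$ with a function $k:E^1\to\RR$, which we extend additively to paths. It has a cocycle and a generalised gauge action,
\[
c_k(\mu x,|\mu|-|\nu|,\nu x)=k(\mu)-k(\nu),\qquad \gamma^{E,k}_t(p_v)=p_v,\quad \gamma^{E,k}_t(s_e)=e^{ik(e)t}s_e.
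\]
We call $(E,k)$ \emph{admissible} if the following hold for every vertex $v$ that lies on a cycle.
\begin{enumerate}
\item[(A1)] Infinitely many edges lie on cycles through $v$.
\item[(A2)] The set $\Delta_v$ of weights of cycles based at $v$ is a subgroup of $\RR$.
\end{enumerate}
It is enough to check these conditions at one vertex of each strongly connected component. Condition (A2) is automatic when $k=0$.

The \emph{desingularisation} $E'$ of $E$ \cite{DT} is formed by attaching a tail $v=v_0\to v_1\to\cdots$, with edges of weight zero, to every sink and infinite emitter $v$. If $v$ emits the edges $e_0,e_1,\dots$, then the source of $e_i$ is moved to $v_i$. The graph $E'$ is row-finite without sinks, and it is admissible if $E$ is. Replacing $e_i$ by the path $v_0\to\dots\to v_i$ followed by $e_i$, and continuing finite boundary paths along their tails, gives a cocycle-preserving isomorphism $\G_E\cong\G_{E'}|_{E^0}$. By \cite[Theorem 2.11]{DT}, $C^*(E)$ is the full corner of $C^*(E')$ given by $\sum_{v\in E^0}p_v$.

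\subsection{Words and derivations}

Fix a countable subgroup $\Gamma\subseteq\RR$ containing all weights under consideration. Let $\Lambda=\Z[\Gamma]$, with basis $\{\tau^g:g\in\Gamma\}$. The \emph{skew product} $\tilde E$ has vertices $\tau^gv$, for $g\in\Gamma$ and $v\in E^0$, and an edge from $\tau^gs(e)$ to $\tau^{g+k(e)}r(e)$ for each $g$ and $e$. We call $\tau^gv$ a \emph{state over $v$}. A state \emph{reaches} another if there is a path in $\tilde E$, possibly of length zero, from the first to the second.

For the rest of this section, graphs are row-finite without sinks. Let $C_0(E)$ be the free abelian group on the states, which is the free $\Lambda$-module on $E^0$. A \emph{word} is an element with nonnegative coefficients. We write $w\ge w'$, and say that $w$ \emph{contains} $w'$, if $w-w'$ is a word. The \emph{row} of $v$ is the word
\[
E(v)=\sum_{s(e)=v}\tau^{k(e)}r(e),
\]
and we extend $E(\cdot)$ $\Lambda$-linearly. A weighted graph is determined by its rows. Let $C_1(E)$ be a second copy of $C_0(E)$, in which the state $x$ is written $\rho_x$. Its elements are \emph{chains}. The formula $d\rho_x=x-E(x)$ defines a two-term complex $C(E)$ of $\Lambda$-modules.

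An \emph{expansion} of a state $x$ replaces a word $w+x$ by $w+E(x)$ and has chain $\rho_x$. A \emph{contraction} is the reverse step and has chain $-\rho_x$. A \emph{derivation} from $w$ to $w'$ is a finite sequence of such steps. Its chain $b$ is the sum of the chains of the steps, so $db=w-w'$. A derivation \emph{avoids} a vertex $v$ if no state over $v$ is expanded or contracted. A chain avoids $v$ if no state over $v$ is in its support. To avoid a state means to avoid the vertex under it.

Let $M(E)$ be the monoid of words modulo derivations, with its algebraic preorder and its action of $\Gamma$. We use two results of Ara, Moreno and Pardo \cite[Lemma 4.3, Theorems 3.5 and 7.1]{AMP}. First, two words with the same class can be expanded to a common word. Second, $[x]\mapsto[p_x]$ identifies $M(E)$ with the Murray--von Neumann monoid of $C^*(\tilde E)$.

An \emph{order ideal} of $M(E)$ is a downward closed submonoid, not necessarily $\Gamma$-invariant. We write $\gen w$ for the order ideal generated by $[w]$, and $w\in I$ for $[w]\in I$. Call a state \emph{cyclic} if it is over a vertex that lies on a cycle.

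\begin{lemma}\label{lem:basic}
Let $E$ be admissible, and let $x$ be a cyclic state over $v$.
\begin{enumerate}
\item[(a)] The state $x$ lies on a cycle of $\tilde E$ and can be expanded to a word containing $2x$.
\item[(b)] For a word $w$, we have $x\in\gen w$ if and only if some state of $w$ reaches $x$.
\item[(c)] We have $\tau^gx\in\gen x$ if and only if $g\in\Delta_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A1) there are two distinct first-return cycles at $v$. By (A2) each can be continued to a cycle of weight zero, and neither of the resulting cycles is an initial segment of the other. This gives (a). Since $x$ lies on a cycle of $\tilde E$, the property of containing a state that reaches $x$ is unchanged by expansions and contractions. This gives (b), and (c) follows from (b).
\end{proof}

\subsection{Equivalences}

For an order ideal $I\subseteq M(E)$, let $C(E;I)$ be the subcomplex spanned over $\Z$ by the $x$ and $\rho_x$ with $x\in I$. Its cokernel is the Grothendieck group of $I$.

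An \emph{equivalence} from $E$ to $F$ consists of a $\Gamma$-equivariant isomorphism $\theta:M(E)\to M(F)$ and a $\Lambda$-linear chain map $\phi:C(E)\to C(F)$ with the following property. For every order ideal $I$, the map $\phi$ restricts to a quasi-isomorphism $C(E;I)\to C(F;\theta I)$, and the induced map on cokernels is the one given by $\theta$. Equivalences can be composed.

Let $P\subseteq E^0$ and $Q\subseteq F^0$. The equivalence \emph{carries $P$ to $Q$} if there are partitions $(P_n)_{n\ge1}$ of $P$ and $(Q_n)_{n\ge1}$ of $Q$ into finite, possibly empty, sets, and elements $m_0=0,m_1,m_2,\dots$ of $M(F)$, such that
\begin{equation}\label{eq:carry}
\theta\Big[\sum_{v\in P_n}v\Big]=m_{2n-2}+m_{2n-1},\qquad \Big[\sum_{v\in Q_n}v\Big]=m_{2n-1}+m_{2n}\qquad(n\ge1).
\end{equation}

\section{Gauge-invariant isomorphisms of $C^*$-algebras of admissible graphs}

\begin{theorem}\label{thm:main}
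For admissible weighted graphs $(E,k)$ and $(F,l)$, the following are equivalent.
\begin{enumerate}
\item[(1)] There is an isomorphism of topological groupoids $\Phi:\G_E\to\G_F$ with $c_l\circ\Phi=c_k$.
\item[(2)] There is a $*$-isomorphism $C^*(E)\to C^*(F)$ that intertwines $\gamma^{E,k}$ and $\gamma^{F,l}$ and maps $\D(E)$ onto $\D(F)$.
\item[(3)] There is a $*$-isomorphism $\Psi:C^*(E)\to C^*(F)$ that intertwines $\gamma^{E,k}$ and $\gamma^{F,l}$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2), for all weighted graphs, is \cite[Theorem 3.1]{CR}, and (2) $\implies$ (3) is trivial. The proof of (3) $\implies$ (1) has three parts. Lemma~\ref{lem:K} turns $\Psi$ into an equivalence. Lemmas \ref{lem:moves}--\ref{lem:cyclic} use the equivalence to make the two graphs agree on any prescribed finite piece. Lemma~\ref{lem:limit} passes to the limit.

\begin{lemma}\label{lem:K}
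If \textup{(3)} holds, then there is an equivalence from the desingularisation $E'$ to the desingularisation $F'$ that carries $E^0$ to $F^0$.
\end{lemma}

\begin{proof}
Let $\epsilon_{g,h}$ be the matrix units of $\K(\ell^2\Gamma)$. The elements $p_v\otimes\epsilon_{g,g}$ and $s_e\otimes\epsilon_{g,g+k(e)}$ form a Cuntz--Krieger $\tilde E$-family. By the gauge-invariant uniqueness theorem, they identify $C^*(\tilde E)$ with the closed span of the elements $a\otimes\epsilon_{g,h}$ such that $\gamma_t^{E,k}(a)=e^{i(h-g)t}a$ for all $t$. So $\Psi\otimes\id$ restricts to an isomorphism $C^*(\tilde E)\to C^*(\tilde F)$ that commutes with translation by $\Gamma$.

The skew product of $E'$ is a desingularisation of $\tilde E$, and likewise for $F$. Hence the $C^*$-algebras $B_E$ and $B_F$ of the skew products of $E'$ and $F'$ are $\Gamma$-equivariantly Morita equivalent. Let $\mathcal L$ be the linking algebra. Its Murray--von Neumann monoid is identified with both $M(E')$ and $M(F')$, and this defines $\theta$.

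We recall the standard description of $K_1$. Let $\mathcal T$ be the Toeplitz algebra of the skew product of $E'$, and let $\mathcal J$ be the kernel of $\mathcal T\to B_E$. Then $K_1(\mathcal T)=0$, $K_0(\mathcal T)=C_0(E')$ and $K_0(\mathcal J)=C_1(E')$, where $\rho_x$ is the class of $p_x-\sum_{s(e)=x}s_es_e^*$. The inclusion of $\mathcal J$ in $\mathcal T$ induces $d$ (see \cite{Pim}). For a word $w$, listed in some order, let $p_w$ be the direct sum of the projections of its states. A matrix $X$ over $B_E$ that is a partial isometry from $p_w$ to $p_{w'}$ defines a class in the relative group $K_0(\mathcal T,\mathcal T/\mathcal J)$. By excision \cite[Section 4.3]{HR}, this is an element $\ind X\in K_0(\mathcal J)=C_1(E')$. It has the following properties.
\begin{itemize}
\item The index is additive under products and direct sums, it vanishes on reorderings of summands, and $d\ind X=w-w'$.
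\item The column $X_x=(s_e^*)_{s(e)=x}$, which goes from $p_x$ to $p_{E'(x)}$, has index $\rho_x$.
\item If $w,w'\in I$, then $\ind X\in C_1(E';I)$. Let $B_{E,I}$ be the ideal generated by $\{p_x:x\in I\}$. On unitaries, $\ind$ induces an isomorphism of $K_1(B_{E,I})$ onto $\ker d\cap C_1(E';I)$.
\end{itemize}
For the last point, apply the Toeplitz extension to the hereditary subgraph on the states in $I$, whose $C^*$-algebra is a full corner of $B_{E,I}$. All of this also applies to $F'$.

For each vertex $v$ of $E'$, choose a word $\phi(v)$ of class $\theta[v]$ and a partial isometry $Y_v$ over $\mathcal L$ from $p_v$ to $p_{\phi(v)}$. Define $\phi(w)$ and $Y_w$ for all words by translation and direct sum. For $X$ as above, $X^\sharp=Y_{w'}XY_w^*$ is a partial isometry over $B_F$ from $p_{\phi(w)}$ to $p_{\phi(w')}$. The operation $\sharp$ respects products, direct sums and translations, and it takes reorderings to reorderings. Put $\phi(\rho_x)=\ind X_x^\sharp$. Then $\phi$ is a $\Lambda$-linear chain map that takes $C(E';I)$ into $C(F';\theta I)$ and induces $\theta$ on cokernels.

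It remains to consider kernels. Let $b\in C_1(E';I)$ satisfy $db=0$, and regard its positive and negative parts $b^\pm$ as words. Then
\[
b^++b^-\ \to\ E'(b^+)+b^-=b^++E'(b^-)\ \to\ b^++b^-
\]
is a derivation with chain $b$. Multiplying the partial isometries of its steps gives a unitary $X$ with $\ind X=b$ and $\ind X^\sharp=\phi(b)$. The ideals $B_{E,I}$ and $B_{F,\theta I}$ are full corners of one ideal of $\mathcal L$, and in $K_1$ of that ideal $X$ and $X^\sharp$ have the same class. So on kernels $\phi$ is a composition of isomorphisms, and $(\theta,\phi)$ is an equivalence.

Finally, finite sums of vertex projections form approximate units. Choose an increasing exhausting sequence of such sums in $C^*(E)$, with images $f_1,f_3,\dots$ under $\Psi$, and such a sequence $f_2,f_4,\dots$ in $C^*(F)$, so that $\|f_{i+1}f_i-f_i\|<10^{-3}$ for all $i$. Put $f_0=0$. The $f_i$ lie in the fixed point algebra of $\gamma^{F,l}$, which $a\mapsto a\otimes\epsilon_{0,0}$ embeds in $B_F$. Each $f_i-f_{i-1}$ is close to a projection; let $m_i$ be its class. Consecutive differences are almost orthogonal, so the projection $f_{i+1}-f_{i-1}$ has class $m_i+m_{i+1}$. This gives \eqref{eq:carry}.
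\end{proof}

From here to the end of the proof of Lemma~\ref{lem:limit}, all graphs are admissible, row-finite and without sinks. A \emph{move} on $F$ is one of the following operations.
\begin{itemize}
\item \emph{Substitution} at a vertex $u$. For each $v\ne u$, choose $c_v\in\N[\Gamma]$ with $c_vu\le F(v)$, and replace $F(v)$ by $F(v)-c_vu+c_vF(u)$. Infinitely many $c_v$ may be nonzero. The rows with $c_v\neq0$ are said to be \emph{touched}.
\item The inverse of a substitution.
\item \emph{Adding a source}: adjoin a new vertex whose row is any nonzero word in the old states.
\end{itemize}
Notice that no move deletes a vertex.

\begin{lemma}\label{lem:moves}
Let $\bar F$ be obtained from $F$ by a move. Then $\bar F$ is admissible, and the move induces the following.
\begin{enumerate}
\item[(a)] An equivalence from $F$ to $\bar F$ that fixes every vertex of $F$, and fixes $\rho_v$ if the row of $v$ is untouched.
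\item[(b)] A cocycle-preserving isomorphism $\G_F\to\G_{\bar F}|_{F^0}$ that fixes each $Z(v)$, and fixes $Z(e,r(e))$ if the row of $s(e)$ is untouched.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(c)] Suppose there is a derivation from $F(v)$ to $w$ that avoids $v$ and has chain $b$. Then the row of $v$ can be replaced by $w$ using finitely many moves that touch no other row, and the induced equivalence sends $\rho_v+b$ to $\rho_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
When a source $y$ is added, the monoid is unchanged. Each quotient $C(\bar F;I)/C(F;I)$ is spanned by translates of $y$ and $\rho_y$ and is acyclic. The other claims are clear in this case.

For a substitution, the old and new relations generate the same congruence, and $\rho_v\mapsto\rho_v-c_v\rho_u$ gives isomorphisms $C(F;I)\to C(\bar F;I)$. This proves (a).

Mark the edges of $F$ that correspond to the terms $c_vu$. Then $\bar F$ arises by replacing each marked edge $e$ with the paths $ef$, where $s(f)=u$. No edge leaving $u$ is marked. So every infinite path of $F$, and every finite path not ending in a marked edge, can be read in exactly one way as a path of $\bar F$, and this reading respects weights and concatenation. Every element of $\G_F$ can be written as $(\mu x,|\mu|-|\nu|,\nu x)$ with neither $\mu$ nor $\nu$ ending in a marked edge. This gives (b). It also shows that paths between vertices other than $u$ correspond, with their weights. If $u$ has a loop, then the two graphs have the same components. So one graph is admissible if and only if the other is.

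For (c), each step of the derivation is a substitution or an inverse substitution in the row of $v$.
\end{proof}

The next lemma supplies derivations with a prescribed chain.

\begin{lemma}\label{lem:realise}
Let $v\in F^0$, let $w$ and $w'$ be words, and let $b$ be a chain that avoids $v$ and satisfies $db=w-w'$. Suppose that for each state $x$ in the support of $b$ there is a state $z$ such that, avoiding $v$, both $w$ and $w'$ can be expanded to contain $z$, and $z$ can be expanded to contain $z+x$. Then there is a derivation from $w$ to $w'$ that avoids $v$ and has chain $b$.
\end{lemma}

\begin{proof}
Expand $w$ until $z$ appears, expand $z$ to a word $z+x+u_x$, and undo the first expansion. This takes $w$ to $w+x+u_x$, and its chain is that of the middle part. The same construction applies to $w'$. Repeating it, we obtain a word $u\ge b^++b^-$ and derivations $w\to w+u$ and $w'\to w'+u$ with the same chain. The derivation
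\[
w+b^++b^-\ \to\ w+F(b^+)+b^-=w'+b^++F(b^-)\ \to\ w'+b^++b^-
\]
has chain $b$, and it yields a derivation $w+u\to w'+u$. Now use $w\to w+u\to w'+u\to w'$.
\end{proof}

A \emph{match} from $E$ to $F$ is an equivalence $(\theta,\phi)$ together with finite sets $W\subseteq V$ of vertices common to both graphs, such that
\begin{itemize}
\item $\theta[v]=[v]$ and $\phi(v)=v$ for $v\in V$;
\item for $v\in W$, the rows $E(v)$ and $F(v)$ are the same word over $V$, and $\phi(\rho_v)=\rho_v$.
\end{itemize}
We identify the edges that a vertex of $W$ emits in $E$ with those that it emits in $F$. Vertices outside $V$ are given distinct names in the two graphs. A move on $F$ is \emph{permitted} if it touches no row in $W$. Composing with the equivalence induced by a permitted move gives a match again, and we keep the names $F$, $\theta$ and $\phi$ for the result.

\begin{lemma}\label{lem:inverse}
Given a match from $E$ to $F$, there is a match $(\theta^{-1},\psi)$ from $F$ to $E$, with the same $V$ and $W$, such that $\psi\phi(b)=b$ whenever $db$ is supported over $V$.
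\end{lemma}

\begin{proof}
For $v\in F^0$, choose a word $\psi(v)$ of class $\theta^{-1}[v]$ and a chain $h(v)\in C_1(F;\gen v)$ with $\phi\psi(v)=v+dh(v)$. For $v\in V$, take $\psi(v)=v$ and $h(v)=0$. Extend both maps $\Lambda$-linearly.

Since $\phi$ is a quasi-isomorphism, for every $I$ the map $(d,\phi)$ is a bijection from $C_1(E;I)$ onto the set of pairs $(x,c)\in C_0(E;I)\oplus C_1(F;\theta I)$ with $\phi(x)=dc$. So there is a unique $\psi(\rho_v)\in C_1(E;\theta^{-1}\gen v)$ with
\[
d\psi(\rho_v)=\psi(d\rho_v),\qquad \phi\psi(\rho_v)=\rho_v+h(d\rho_v).
\]
Then $\psi$ is a chain map, and $\phi\psi$ is homotopic to the identity on every $C(F;\theta I)$. Hence $(\theta^{-1},\psi)$ is an equivalence. If $db$ is supported over $V$, then $b$ and $\psi\phi(b)$ have the same image under $(d,\phi)$, so they are equal. In particular, $\psi(\rho_v)=\rho_v$ for $v\in W$.
\end{proof}

\begin{lemma}\label{lem:vertex}
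Given a match and $v\in E^0\setminus V$, we can add a source to $F$ and adjust $\phi$ so that $v$ can be added to $V$.
\end{lemma}

\begin{proof}
Add a source named $v$ whose row has class $\theta[v]$. Then $\phi(v)-v=db$ for some $b\in C_1(F;\gen v)$. Let $h:C_0(E)\to C_1(F)$ be the $\Lambda$-linear map that sends $v$ to $b$ and the other vertices to $0$. Replace $\phi$ by $\phi-dh-hd$.
\end{proof}

We now show how to enlarge $W$. The argument depends on whether the vertex to be added lies on a cycle.

\begin{lemma}\label{lem:transient}
Given a match, let $q\in V\setminus W$ be such that $w=E(q)$ is a word over $V$. If $q$ lies on no cycle of $E$, then after finitely many permitted moves on $F$ we can add $q$ to $W$.
\end{lemma}

\begin{proof}
Add to $F$ a source $q'$ with row $F(q)$, and use an inverse substitution to make $F(q)=q'$. Let $N$ be the set of vertices of $F$ in the order ideal generated by all translates of $q$. It is hereditary, that is, closed under following edges. Let $T$ consist of $q$ and those $v\in W\cap N$ from which there is a path to $q$ whose edges all have source in $W$.

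No $v\in T$ lies on a cycle of $E$. Otherwise Lemma~\ref{lem:basic}(b) would give a path in $E$ from $q$ to $v$, and $q$ would lie on a cycle. So we can list $T$ as $v_1,\dots,v_n=q$ in such a way that all edges between vertices of $T$ go forward. No vertex of $T$ occurs in $w$, because $q$ lies on no cycle of $E$.

For $i=1,\dots,n$ in turn, substitute all occurrences of $v_i$ in the rows of $N\setminus T$. These moves are permitted, because by the definition of $T$ no row of $(W\cap N)\setminus T$ involves $T$. Afterwards $N\setminus T$ is hereditary in $F$.

Put $b=\phi(\rho_q)-\rho_q\in C_1(F;\gen q)$. This chain is supported over $N$, and $db=q'-w$ is supported over $N\setminus T$. The first $v_i$ occurring in $b$ would occur in $db$ with the same coefficient. So $b$ is supported over $N\setminus T$.

Since $[q']=[q]=[w]$ in $M(F)$, the words $q'$ and $w$ have a common expansion. This gives a derivation from $q'$ to $w$ whose chain $b_0\in C_1(F;\gen q)$ is supported over $N\setminus T$ and which avoids $q$. As $d(b-b_0)=0$, every state in the support of $b-b_0$ has a predecessor in that support. So each such state $x$ is reached from a cyclic state $z$ in the support. Since $z\in\gen q=\gen w$, Lemma~\ref{lem:basic} shows that $w$ can be expanded to contain $z$, and $z$ to contain $z+x$. These expansions stay over $N\setminus T$, so they avoid $q$.

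By Lemma~\ref{lem:realise}, there is a derivation from $w$ to itself that avoids $q$ and has chain $b-b_0$. We thus have a derivation from $F(q)=q'$ to $w$ that avoids $q$ and has chain $b$. After applying Lemma~\ref{lem:moves}(c), we have $F(q)=w$ and $\phi(\rho_q)=\rho_q$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
The conclusion of Lemma~\ref{lem:transient} also holds if $q$ lies on a cycle of $E$.
\end{lemma}

\begin{proof}
Put $w=E(q)$ and $a=\phi(\rho_q)$, and let $\Delta$ be the group $\Delta_q$ of $E$. Identify $M(E)$ with $M(F)$ using $\theta$, and let $I=\gen q$. Then $a\in C_1(F;I)$ and $da=q-w$. We shall change $F$ until the coefficient of $\rho_q$ in $a$ is $1$, and then use Lemma~\ref{lem:realise}.

\emph{Step 1: top states.} By Lemma~\ref{lem:basic}, applied in $E$, we have $2[q]\le[q]$, and the elements of $I$ that do not dominate $[q]$ form an order ideal $J$. Call a state \emph{top} if it lies in $I\setminus J$. A top state $x$ dominates every element of $I$. Moreover, $\tau^gx\in I$ if and only if $g\in\Delta$, and in that case $\tau^gx$ is top.

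Some top state of $F$ is cyclic. Suppose not, and fix a derivation in $F$ from $q$ to a word containing $2q$. Define an additive function $n$ on words in $I$ as follows. Put $n=0$ on states in $J$, and $n=1$ on top states that the derivation neither expands nor contracts. On the finitely many remaining top states, define $n(x)=n(F(x))$ recursively; this is possible because there are no cycles among them. The row of a top state contains a top state, so $n(q)\ge1$. But $n$ is constant along the derivation, so $n(q)\ge2n(q)$, a contradiction.

Let $\Omega\subseteq F^0$ be the strongly connected component under a cyclic top state. It is infinite by (A1). By (A2), there is a top state over each of its vertices. By Lemma~\ref{lem:basic}(b), every top state of $F$ reaches every top state over $\Omega$.

\emph{Step 2: a unimodular relation.} By (A1), there is a path in the component of $q$ in $E$ that starts at $q$, does not return to $q$, and ends outside $V$. Its first vertex after $q$ that is not in $W$ belongs to $V$. So $w$ can be expanded, using only rows in $W$, to contain a top state $q_1$ over a vertex of $V\setminus(W\cup\{q\})$. The same expansion is available in $F$.

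Choose a top state $y$ over $\Omega\setminus V$ that $a$ avoids. Choose a finite set $\Sigma\supseteq\{q,q_1,y\}$ of top states of $F$, over distinct vertices outside $W$, such that every top state in the support of $a$ is either over $W$ or a translate of a member of $\Sigma$. For $x\in\Sigma$, let $a_x$ be the coefficient of $\rho_x$ in $a$. Then $a_x\in\Z[\Delta]$ and $a_y=0$.

Take $\psi$ from Lemma~\ref{lem:inverse}, and let $\beta_x\in\Lambda$ be the coefficient of $\rho_q$ in $\psi(\rho_x)$. Then $\beta_x=0$ for $x$ over $W$. If $x\in I$ and $\tau^g$ occurs in $\beta_x$, then $\tau^gq\in\gen x$, so $g\in\Delta$ and $x$ is top. Since $\psi(a)=\rho_q$, we obtain
\begin{equation}\label{eq:unimod}
\sum_{x\in\Sigma}a_x\beta_x=1,\qquad \beta_x\in\Z[\Delta].
\end{equation}

\emph{Step 3: an auxiliary vertex.} Let $c\in I$ be a word that contains every state in $\Sigma$, every state in $F(x)$ for $x\in\Sigma$, and every state in the support of $a$. Since $y$ is top, there is a derivation $\delta$ from $y$ to a word containing $y+c$. As $\Omega$ is infinite, there is a top state $u$ over $\Omega\setminus V$ that is not a translate of a member of $\Sigma$ and is avoided by both $a$ and $\delta$. Take a path from $u$ to $y$, and replace $u$ by its last translate on this path. Then $F(u)$ can be expanded to contain $y$, avoiding $u$.

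Add a source $z$ with row $y$. Expand $F(u)$ until $y$ appears, apply $\delta$, undo the first expansion, and contract the copy of $y$ in $c$ to $z$. By Lemma~\ref{lem:moves}(c), we may thus replace the row of $u$ by a word containing $F(u)+z$. Now every top state reaches $\tau^gz$ for every $g\in\Delta$, without using the row of $z$. For $x\in\Sigma$, cut a path from $x$ to $z$ at the last translate of $x$. This gives $g_x\in\Delta$ such that
\begin{equation}\label{eq:reach}
F(x)\text{ can be expanded to contain }\tau^{g_x}z,\text{ avoiding }x.
\end{equation}

Let $B\subseteq\Delta$ be a finite symmetric set that contains $0$, the $g_x$, and the supports of $a_x$ and $\beta_x$, for all $x\in\Sigma$. Let $\Delta'$ be the group that it generates. Applying $\delta$ repeatedly to $F(z)=y$ produces $c$ and as many copies of $y$ as we wish, and these copies can be expanded to contain translates of $z$. All of this avoids $z$. So by Lemma~\ref{lem:moves}(c) we may arrange that
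\[
F(z)\ge z+c+\sum_{g\in B}\tau^gz.
\]
Since $a$ avoids $u$ and $z$, this step has changed neither $a$ nor the rows of $\Sigma$.

Let $Y$ be the set of $\Delta'$-translates of the states in $F(z)$. Using only the row of $z$, any $\tau^gz$ with $g\in\Delta'$ can be expanded to contain any prescribed word in $Y$. The set $Y$ contains $\Sigma$, the support of $a$, and the supports of the rows of $\Sigma$.

\emph{Step 4: row operations.} Let $x\ne x'$ be in $\Sigma$, and let $\xi\in\Z[\Delta']$. The word $F(z)-z$ has the same support as $F(z)$. So there is $f\in\N[\Delta']$ such that
\[
w':=F(x)-\xi\,(x'-F(x'))+f\,(F(z)-z)\ \ge\ F(x)+z.
\]
The chain $b=\xi\rho_{x'}+f\rho_z$ avoids $x$, is supported in $Y$, and satisfies $db=F(x)-w'$. By \eqref{eq:reach}, Lemma~\ref{lem:realise} applies with the state $\tau^{g_x}z$. So by Lemma~\ref{lem:moves}(c) we may replace $F(x)$ by $w'$.

This operation replaces $a_{x'}$ by $a_{x'}-\xi a_x$, subtracts $fa_x$ from the coefficient of $\rho_z$, and leaves the other coefficients of $a$ unchanged. The chain $a$ and the rows of $\Sigma$ remain supported in $Y$, and the coefficients $a_x$ remain in $\Z[\Delta']$. Rows only increase, so \eqref{eq:reach} persists. Hence we can repeat the operation.

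Perform it for each $x\in\Sigma\setminus\{y\}$, with $x'=y$ and $\xi=-\beta_x$. By \eqref{eq:unimod} we then have $a_y=1$. Perform it once more with $x=y$, $x'=q$ and $\xi=a_q-1$. Now $a_q=1$, and every row of $\Sigma$ contains $z$.

\emph{Step 5.} The chain $b=a-\rho_q$ avoids $q$, is supported in $Y$, and satisfies $db=F(q)-w$. The word $F(q)$ contains $z$. Avoiding $q$, the word $w$ can be expanded to contain $q_1$, and hence $z$. By Lemmas \ref{lem:realise} and \ref{lem:moves}(c), we may replace $F(q)$ by $w$, and then $\phi(\rho_q)=\rho_q$. No row in $W$ has been touched.
\end{proof}

\begin{lemma}\label{lem:limit}
If there is an equivalence from $E$ to $F$ that carries $P$ to $Q$, then there is a cocycle-preserving isomorphism $\G_E|_P\to\G_F|_Q$.
\end{lemma}

\begin{proof}
Regard the equivalence as a match with $V=W=\emptyset$. By Lemmas \ref{lem:vertex}, \ref{lem:transient} and \ref{lem:cyclic}, any finite set of vertices of $E$ can be put into $W$ by permitted moves on $F$ alone: first add these vertices and their immediate successors to $V$. By Lemma~\ref{lem:inverse}, the same holds with the roles of $E$ and $F$ reversed.

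Alternating sides, we construct graphs $E=E_0,E_1,\dots$ and $F=F_0,F_1,\dots$, with matches on increasing sets $W_n\subseteq V_n$. By Lemma~\ref{lem:moves}(b), the groupoids $\G_{E_n}$ form an increasing sequence of open subgroupoids. Let $\G$ be their union, with the inductive limit topology. Define $\G'$ in the same way from the $F_n$.

Each $\G_{E_n}$ has only countably many compact open bisections, and each of them is a finite union of sets $Z(\mu,\nu)$. So by a diagonal enumeration we can arrange the following, and the same for the $F_n$.
\begin{itemize}
\item Every vertex of every $E_n$ eventually belongs to $W_m$.
\item Every compact open bisection of $\G$ is, for some $m$, a finite union of sets $Z(\mu,\nu)\subseteq\G_{E_m}$, where all vertices of $\mu$ and $\nu$ are in $W_m$.
\end{itemize}
Let $H$ be the weighted graph with vertex set $\bigcup_mW_m$ and the common rows. It is row-finite and has no sinks.

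We claim that $\G_H\cong\G$. For $v\in H^0$ and $e\in H^1$, the subsets $U_v=Z(v)$ and $U_e=Z(e,r(e))$ of $\G$ are the same at all late stages. The $U_v$ are nonempty compact open sets that partition $\G^0$. We have $s(U_e)=U_{r(e)}$, and $U_v$ is the disjoint union of the sets $r(U_e)$ with $s(e)=v$. Hence every unit has an itinerary in $H^\infty$. The itinerary map is continuous, and by compactness it maps $U_v$ onto $Z(v)$.

Write $U_\mu=U_{\mu_1}\cdots U_{\mu_n}$. By construction, the sets $U_\mu U_\nu^{-1}$ form a basis for $\G$. Such a set equals $Z(\mu,\nu)\subseteq\G_{E_m}$ for large $m$, so it meets $\G^0$ only if $\mu=\nu$. In particular, the sets $r(U_\mu)$ separate units, and the itinerary map is a homeomorphism. Send $(\mu x,|\mu|-|\nu|,\nu x)\in\G_H$ to the element of $U_\mu U_\nu^{-1}$ whose source has itinerary $\nu x$. This is a continuous, open, surjective homomorphism, and only units are sent to units. It is therefore an isomorphism, and it preserves the cocycles. In the same way, $\G_H\cong\G'$. Thus
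\[
\G_E|_P\cong\G_H|_P\qquad\text{and}\qquad\G_F|_Q\cong\G_H|_Q.
\]

It remains to compare these two restrictions. Let $c$ be the cocycle of $\G_H$. Form the groupoid on $H^\infty\times\Gamma\times\N$ that has an arrow from $(s(\eta),g+c(\eta),j)$ to $(r(\eta),g,i)$ for each $\eta\in\G_H$, $g\in\Gamma$ and $i,j\in\N$. Let $\mathcal S$ be its type semigroup. This is the monoid, under disjoint union, of compact open sets of units modulo compact open bisections.

The assignment $\tau^gv\mapsto[Z(v)\times\{g\}\times\{0\}]$ defines homomorphisms $M(E_n)\to\mathcal S$ and $M(F_n)\to\mathcal S$. They are compatible with the identifications $M(E_n)=M(E)$ and $M(F_n)=M(F)$. Call them $\pi_E$ and $\pi_F$. Every vertex of $E$ eventually belongs to $V_n$, so $\pi_E=\pi_F\circ\theta$.

By \eqref{eq:carry}, the set $\bigcup_{v\in P_n}Z(v)\times\{0\}\times\{0\}$ splits into two compact open sets of types $\pi_F(m_{2n-2})$ and $\pi_F(m_{2n-1})$. The corresponding set for $Q_n$ splits into sets of types $\pi_F(m_{2n-1})$ and $\pi_F(m_{2n})$. Matching the two pieces that belong to each $m_i$ with $i\ge1$, we obtain an open bisection of $\G_H$, contained in $c^{-1}(0)$, with source $\bigcup_{v\in P}Z(v)$ and range $\bigcup_{v\in Q}Z(v)$. Conjugation by this bisection is a cocycle-preserving isomorphism $\G_H|_P\to\G_H|_Q$.
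\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (3). Lemmas \ref{lem:K} and \ref{lem:limit} give cocycle-preserving isomorphisms $\G_E\cong\G_{E'}|_{E^0}\cong\G_{F'}|_{F^0}\cong\G_F$. This is (1).
\end{proof}

For the stabilised statement, let $\K$ be the compact operators on $\ell^2(\N)$, and let $\mathcal C\subseteq\K$ be the diagonal operators. Let $SE$ be $E$ with an infinite head attached to each vertex, and let $\bar k$ be the extension of $k$ by zero.

\begin{theorem}\label{thm:stable}
For admissible weighted graphs $(E,k)$ and $(F,l)$, the following are equivalent.
\begin{enumerate}
\item[(A)] There is an isomorphism $\Phi:\G_{SE}\to\G_{SF}$ with $c_{\bar l}\circ\Phi=c_{\bar k}$.
\item[(B)] There is a $*$-isomorphism $C^*(E)\otimes\K\to C^*(F)\otimes\K$ that intertwines $\gamma^{E,k}\otimes\id$ and $\gamma^{F,l}\otimes\id$ and maps $\D(E)\otimes\mathcal C$ onto $\D(F)\otimes\mathcal C$.
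\item[(C)] There is a $*$-isomorphism $C^*(E)\otimes\K\to C^*(F)\otimes\K$ that intertwines $\gamma^{E,k}\otimes\id$ and $\gamma^{F,l}\otimes\id$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of \cite[Theorem 3.3]{CR} identifies $(C^*(E)\otimes\K,\D(E)\otimes\mathcal C,\gamma^{E,k}\otimes\id)$ with $(C^*(SE),\D(SE),\gamma^{SE,\bar k})$. Heads create no cycles, so $(SE,\bar k)$ and $(SF,\bar l)$ are admissible, and Theorem~\ref{thm:main} applies to them.
\end{proof}

\section{Classification of graph groupoids}

We first take all weights to be zero.

\begin{corollary}\label{cor:zero}
Let $E$ and $F$ be graphs satisfying \textup{(A1)}. Then $C^*(E)\cong C^*(F)$ if and only if $\G_E\cong\G_F$. In that case the Leavitt path algebras of $E$ and $F$ over any commutative unital ring are isomorphic by a diagonal-preserving isomorphism.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main} with $k=l=0$. The second follows because a Leavitt path algebra is the Steinberg algebra of the graph groupoid \cite[Example 3.2]{CS}.
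\end{proof}

The next corollary extends the theorem of Matsumoto and Matui from finite graphs to countable graphs. We write $A_E$ for the adjacency matrix of $E$.

\begin{corollary}\label{cor:sc}
Let $E$ and $F$ be strongly connected graphs, each of which has an edge and is not a single cycle. Then $\G_E\cong\G_F$ if and only if $C^*(E)\cong C^*(F)$ and, in case the graphs are finite, $\det(1-A_E)=\det(1-A_F)$.
\end{corollary}

\begin{proof}
Both conditions imply that $C^*(E)\cong C^*(F)$. The algebra $C^*(E)$ is unital exactly when $E^0$ is finite, and in that case $\operatorname{rank}K_0-\operatorname{rank}K_1$ is the number of infinite emitters. So either both graphs are finite or both have infinitely many edges. The first case is \cite[Theorem 3.6]{MM}, and the second is Corollary~\ref{cor:zero}.
\end{proof}

By the Kirchberg--Phillips theorem, the groupoid of an infinite strongly connected graph is therefore determined by $K_0$, $K_1$, and the class or absence of a unit.

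Let $E(\infty)$ be the graph with one vertex $v$ and infinitely many loops. Following \cite{ER2}, form $E(\infty,-)$ by adding vertices $u_1$ and $u_2$ with one loop each, edges $v\rightleftarrows u_1\rightleftarrows u_2$, and a source with one edge to $v$. The two $C^*$-algebras are $\Oo_\infty$ and $\Oo_{\infty,-}$.

\begin{corollary}\label{cor:ER}
There is a diagonal-preserving $*$-isomorphism $\Oo_\infty\to\Oo_{\infty,-}$.
\end{corollary}

\begin{proof}
Both graphs satisfy (A1), and their $C^*$-algebras are known to be isomorphic (see \cite[Section 1]{ER2}). Apply Theorem~\ref{thm:main} with zero weights.
\end{proof}

Thus all ten equivalent statements in the main theorem of \cite{ER2} are true. For example, some diagonal-preserving automorphism of $\Oo_\infty\otimes\K$ acts as $-1$ on $K_0$, and the Leavitt path algebras of $E(\infty)$ and $E(\infty,-)$ over $\Z$ are $*$-isomorphic. Eilers and Ruiz have shown that these two graphs are not related by their unital flow moves (see \cite{ER1} and \cite[Section 1]{ER2}). So their conjecture that those moves generate diagonal-preserving isomorphism of unital graph $C^*$-algebras is false.

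Lemma~\ref{lem:limit} can also be applied when no isomorphism of $C^*$-algebras is given in advance.

\begin{corollary}\label{cor:Oinf}
Let $k$ and $l$ be weight functions on $E(\infty)$ whose values generate the same subsemigroup $\Gamma$ of $\RR$, and suppose that $\Gamma$ is a group. Then the two generalised gauge actions are conjugate by a diagonal-preserving automorphism of $\Oo_\infty$.
\end{corollary}

\begin{proof}
The desingularisation for $k$ is admissible and has rows $v_i\mapsto v_{i+1}+\tau^{k(e_i)}v_0$. So its complex is a free resolution of $\Lambda v_0\cong\Lambda$. Its skew product is strongly connected, so by Lemma~\ref{lem:basic}(a) every nonzero element of the monoid dominates every element. Hence there are only two order ideals, and the nonzero elements form a group, which must be the Grothendieck group $\Lambda v_0$. The same holds for $l$. The identity of $\Lambda v_0$ therefore defines $\theta$, and it lifts to a map $\phi$ of the resolutions. This equivalence carries $\{v_0\}$ to $\{v_0\}$. Now apply Lemma~\ref{lem:limit} and the implication (1) $\implies$ (2) of Theorem~\ref{thm:main}.
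\end{proof}

\section{The usual gauge action}

The graphs of $\Oo_2$ and $\Oo_{2,-}$, with zero weights, show that (A1) cannot be omitted from Theorem~\ref{thm:main}. We now show that (A2) cannot be omitted either.

\begin{theorem}\label{thm:counter}
There are infinite, row-finite, strongly connected graphs $E$ and $F$ such that some $*$-isomorphism $C^*(E)\to C^*(F)$ intertwines $\lambda^E$ and $\lambda^F$, but no such $*$-isomorphism maps $\D(E)$ onto $\D(F)$.
\end{theorem}

Automorphisms $\alpha$ of $B$ and $\alpha'$ of $B'$ are \emph{outer conjugate} if there are an isomorphism $\sigma:B\to B'$ and a unitary multiplier $U$ of $B'$ with $\sigma\alpha\sigma^{-1}=\operatorname{Ad}U\circ\alpha'$. We use two theorems of Evans and Kishimoto \cite{EK}.
\begin{enumerate}
\item[(EK1)] Automorphisms of $M_{2^\infty}\otimes\K$ that scale the trace by the same factor, different from $1$, are outer conjugate.
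\item[(EK2)] Automorphisms of an AF algebra that have the Rohlin property and agree on $K_0$ are outer conjugate.
\end{enumerate}
Let $\kappa$ be the automorphism of $M_{2^\infty}=\bigotimes_nM_{2^n}$ given on each factor by conjugation with the cyclic shift. It cyclically permutes asymptotically central partitions of unity of length $2^n$. Cutting these down by an approximate unit of projections shows that $\alpha\otimes\kappa$ has the Rohlin property for every automorphism $\alpha$ of an AF algebra.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
All weights are $1$, and $\Gamma=\Z$. For a row-finite graph $D$ without sinks or sources, let $B_D=C^*(\tilde D)$. This is an AF algebra, and $K_0(B_D)$ is the cokernel of $C(D)$, with positive cone generated by the states. Let $\alpha_D$ be the translation automorphism, which acts on $K_0$ as $\tau$. Let $P_D=\sum_{v\in D^0}p_{\tau^0v}$, a full multiplier projection of $B_D$. Then $C^*(D)=P_D(B_D\rtimes\Z)P_D$, and the gauge action is the restriction of the dual action.

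\emph{The graphs.} Let $K$ have vertices $v_0,v_1,\dots$, where $v_n$ emits $b_n$ loops, one edge to $v_{n+1}$, and one further edge to $v_0$. The $b_n$ are defined recursively by
\[
c_n=\sum_{i<n}(b_i+1),\qquad c_n'=1+c_n+\dots+c_n^{n+1},\qquad b_n=1+nc_n'.
\]
Let $O$ have one vertex and two loops. Let $L$ have three vertices, no loops, and one edge from each vertex to each other vertex. Let $L_2$ be the graph with adjacency matrix $A_L^2$. Put
\[
E=K\times O\times L,\qquad F=K\times O\times L_2,
\]
where both vertices and edges are Cartesian products. All factors are strongly connected and aperiodic, so $E$ and $F$ are strongly connected.

The graph $F$ has loops and $E$ has none. So $\G_F$ has an isotropy element of degree $1$, and $\G_E$ does not. By \cite[Theorem 3.1]{CR}, no diagonal-preserving isomorphism intertwines the gauge actions.

\emph{The ordered group of $K$.} The relations of $K$ show that $K_0(B_K)$ is the free $\Z[\tau^{\pm1}]$-module on $v_0$, which we write as $1$. The elements $y_n=\tau^nv_n$ satisfy
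\[
y_n=y_{n+1}+b_n\tau y_n+\tau^{n+1},\qquad y_n\in1+\tau\Z[\tau].
\]
So every nonzero positive element has positive lowest coefficient. The same relations give
\[
\tau\le1,\qquad \tau^{n+1}\le y_n\le 1,\qquad b_n\tau y_n\le y_n,\qquad 1\le y_n+c_n\tau.
\]
Iterating the last inequality yields $1\le\sum_{j=0}^nc_n^j\tau^jy_n+c_n^{n+1}\tau^{n+1}\le c_n'y_n$. Hence $n\tau\le nc_n'\tau y_n\le y_n\le1$ for all $n$. It follows that every Laurent polynomial with positive lowest coefficient is positive. The classes $v_n=\tau^{-n}y_n$ are cofinal in this order, so $P_KB_KP_K$ is stable.

\emph{The isomorphism.} Put $B=B_K\otimes B_O\otimes B_L$, and let $\alpha$ and $P$ be the tensor products of the three automorphisms and the three projections. Define $B'$, $\alpha'$ and $P'$ in the same way using $L_2$. The degree $n$ spectral subspace of the algebra of a product graph is the closed tensor product of the degree $n$ subspaces of the factors. So, equivariantly,
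\[
C^*(E)\cong P(B\rtimes_\alpha\Z)P,\qquad C^*(F)\cong P'(B'\rtimes_{\alpha'}\Z)P'.
\]

The matrix $A_L$ is primitive, and passing to $A_L^2$ only telescopes the Bratteli diagram. So $K_0(B_O\otimes B_L)$ and $K_0(B_O\otimes B_{L_2})$ are the same simple dimension group $G$. Let $\omega$ and $\omega'$ be the two translation automorphisms of $G$. Both $K_0(B)$ and $K_0(B')$ equal $\Z[\tau^{\pm1}]\otimes G$, with the cone generated by tensors of positive elements.

An element $\sum_{j=m}^{m'}\tau^j\otimes g_j$ with $g_m\ne0$ is positive if and only if $g_m$ is. Necessity is clear. Conversely, a positive $g_m$ is an order unit, so for large $n$ the element is the sum of positive terms
\[
\Big(\tau^m-n\sum_{j=m+1}^{m'}\tau^j\Big)\otimes g_m+\sum_{j=m+1}^{m'}\tau^j\otimes(g_j+ng_m).
\]
Therefore $\tau^j\otimes g\mapsto\tau^j\otimes(\omega')^j\omega^{-j}(g)$ is an order isomorphism $K_0(B)\to K_0(B')$. It intertwines $\alpha_*=\tau\otimes\omega$ with $\alpha'_*=\tau\otimes\omega'$.

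By Elliott's theorem \cite{Ell}, this map lifts to an isomorphism of the stable AF algebras $B$ and $B'$. By (EK2), $\alpha\otimes\kappa$ and $\alpha'\otimes\kappa$ are then outer conjugate. Now $B_O\cong M_{2^\infty}\otimes\K$, so by (EK1), $\alpha_O$ is outer conjugate to $\alpha_O\otimes\kappa$. Hence $\alpha$ and $\alpha'$ are outer conjugate, by an isomorphism $\sigma:B\to B'$. It extends to an isomorphism of the crossed products that intertwines the dual actions.

The projections $\sigma(P)$ and $P'$ are full and have stable corners. By \cite[Lemma 2.5]{Bro}, they are Murray--von Neumann equivalent in the multiplier algebra of $B'$. A partial isometry implementing this equivalence is fixed by the dual action. Conjugating by it gives the required isomorphism $C^*(E)\to C^*(F)$.
\end{proof}

\end{document}
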